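\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\TT{{\mathbb T}}
\def\CC{{\mathbb C}} \def\tb{{\mathbf t}} \def\vb{{\mathbf v}}
\def\CA{{\mathcal A}} \def\CD{{\mathcal D}} \def\CF{{\mathcal F}}
\def\CG{{\mathcal G}} \def\CH{{\mathcal H}} \def\CR{{\mathcal R}}
\def\CU{{\mathcal U}} \def\CV{{\mathcal V}}
\def\la{\langle} \def\ra{\rangle} \def\ol{\overline}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title[Gaussian cubature of type $A_d$]{Construction and characterization of
Gaussian cubature formulas on the Chebyshev region of type $A_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xu proved that the Chebyshev weight $w^{1/2}$ of type $A_d$ admits
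Gaussian cubature formulas of all odd degrees. For every $d\ge2$ we determine
all weights $w^\gamma\rho$, with $\rho$ positive and H\"older continuous of
exponent greater than $1/2$, that admit such formulas for all large degrees.
They are the quotients of $w^{1/2}$ by an explicit class of polynomials of
unbounded degree, which has exceptional members for $d=3$ and $d=5$. The nodes
and the cubature weights are identified. On the deltoid, those weights that
admit the formulas for every degree form, up to a constant factor, a family
with eight real parameters. Most of the necessary conditions are obtained
under the Szeg\H{o} condition alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every weight function on an interval has a quadrature formula of degree $2n-1$
with $n$ nodes. In $d$ variables, a cubature formula of degree $2n-1$ needs at
least $\dim\Pi_{n-1}^d=\binom{n+d-1}{d}$ nodes, and it is called Gaussian if it
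has exactly this many. For $d\ge2$ the existence of such a formula is a severe
restriction on the weight function.

The first examples valid for all $n$ and $d$ were obtained by Berens, Schmid
and Xu \cite{BSX} from symmetrized product rules. Li and Xu \cite{LX},
extending the case $d=2$ in \cite{LSX}, found another one by discrete Fourier
analysis on the lattice $A_d$. It is the single weight $w^{1/2}$ on a region
$\Delta^*$, which is the deltoid when $d=2$. For $d=2$, Xu \cite{X} later found
a one-parameter perturbation of this example, with a measure supplied by
Favard's theorem. Moody and Patera \cite{MP} treated the other root systems,
using a weighted degree. Van Diejen and Emsiz studied Bernstein--Szeg\H{o}
weights within the family of \cite{BSX} in \cite{DE1}, and Hall--Littlewood
weights on $\Delta^*$ in \cite{DE2}. The latter rules use $\dim\Pi_n^d$ nodes
for degree $2n-1$, so they are not Gaussian. We know of no earlier weight on
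$\Delta^*$, other than $w^{1/2}$, with Gaussian formulas of all degrees when
$d\ge3$, and of no characterization for any $d\ge2$.

Our aim is to decide which weights on $\Delta^*$ have this property. We proceed
in three steps. First we construct Gaussian formulas for
\[
   w^{1/2}\Big/\prod_{\emptyset\ne J\subsetneq\{1,\dots,d+1\}}
   q_{|J|}\Big(\prod_{j\in J}e^{2\pi i t_j}\Big),
   \qquad \sum_{r=2}^{d-1}\binom{d-3}{r-2}\deg q_r\le2,
\]
where the $q_r$ are polynomials without zeros in the closed unit disc, and $q_r$
and $q_{d+1-r}$ have conjugate coefficients. The degree of $q_1$ is arbitrary.
Second, we show that a weight in the Szeg\H{o} class with Gaussian formulas of
infinitely many degrees has this form, except that $q_1$ and $q_d$ are only
known to be outer functions. Third, we show that they too are polynomials if the
weight is moderately smooth and the formulas exist for all large degrees. The
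outcome is the characterization in Theorem \ref{thm:main}, our main result.

Several of the tools come from elsewhere. Nodes defined as critical points of
convex functions are used in \cite{DE2}. Sums over a deformed lattice, weighted
by a Jacobian, occur in the index formula of Teleman and Woodward \cite{TW}. The
decomposition in Lemma \ref{lem:three} is the Agler--Young model of a
$\Gamma$-isometry \cite{AY}. The functions $\Psi_h$ of Section 5 are patterned
on the Bernstein--Szeg\H{o} polynomials for root systems \cite{DMR}.

Section 2 fixes the notation and recalls a necessary condition for Gaussian
cubature. The three steps occupy Sections 3, 4 and 5. The last subsection
settles the low degrees on the deltoid and records what remains open.

\section{Polynomials and cubature on the region $\Delta^*$}

\subsection{Homogeneous coordinates}
Let $d\ge2$, let $\RR_H^{d+1}$ be the hyperplane $t_1+\dots+t_{d+1}=0$, and let
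$\ZZ_H^{d+1}$ be its set of integer points. The variables $z_j=e^{2\pi it_j}$
identify $\RR_H^{d+1}/\ZZ_H^{d+1}$ with the torus
\[
   \TT=\TT_{d+1}:=\{z\in\CC^{d+1}: |z_j|=1,\ z_1\cdots z_{d+1}=1\}.
\]
Integrals over tori are taken with respect to normalized Haar measure. The
\emph{width} of a monomial $z^\kappa$ is $\max_{i,j}(\kappa_i-\kappa_j)$, and
its \emph{$\beta$-degree}, for $\beta\in\ZZ_H^{d+1}$, is $\kappa\cdot\beta$. We
write $z^J=\prod_{j\in J}z_j$ and $\beta(J)=\sum_{j\in J}\beta_j$. Unless stated
otherwise, $J$ runs over the nonempty proper subsets of $\{1,\dots,d+1\}$.

The elementary symmetric polynomials in $z$ satisfy $\ol{e_k}=e_{d+1-k}$.
Suitably scaled, their real and imaginary parts give a point $x\in\RR^d$, and
$\Delta^*$ is the one-to-one image of the simplex
$\triangle_H=\{t_1\ge\dots\ge t_{d+1}\ge t_1-1\}$ under $\tb\mapsto x$. Put
\[
   V=\prod_{i<j}(z_i-z_j),\qquad
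   w=\prod_{i<j}\sin^2\pi(t_i-t_j)=2^{-d(d+1)}|V|^2 .
\]
We use the following facts from \cite[Section 5.1]{LX}. Functions on $\Delta^*$
are the same as symmetric functions on $\TT$. The space $\Pi_n^d$ of polynomials
of degree at most $n$ in $x$, taken here with complex coefficients, consists of
the symmetric trigonometric polynomials of width at most $n$. The space
$V\Pi_n^d$ consists of the antisymmetric ones of width at most $n+d$. Finally,
$dx$ is a constant multiple of $w^{1/2}d\tb$. Thus, for a weight
$W\in L^1(\Delta^*)$,
\begin{equation}\label{eq:int}
   \int_{\Delta^*}fW\,dx=c_d\int_\TT f\,\Omega\,|V|^2,\qquad \Omega:=W/w^{1/2}.
\end{equation}
Throughout the paper $N:=n+d$.

\subsection{A necessary condition}
We say that $W$ is \emph{Gaussian at $n$} if it admits a Gaussian cubature
formula of degree $2n-1$. Every weight is Gaussian at $1$, with the centroid as
node. The next lemma is well known (see \cite[Chapter 3]{DX}).

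\begin{lem}\label{lem:comm}
Let $W$ be Gaussian at $n$, and let $K$ be the orthogonal projection of $L^2(W)$
onto $\Pi_{n-1}^d$. Then the operators $K\ell K$, $\ell\in\Pi_1^d$, commute, and
\[
  \la(1-K)\ell f,\ol{\ell'}g\ra=\la(1-K)\ell'f,\ol\ell g\ra,
  \qquad f,g\in\Pi_{n-1}^d,\quad \ell,\ell'\in\Pi_1^d.
\]
\end{lem}

\begin{proof}
If $f\in\Pi_{n-1}^d$ vanishes at the nodes, then $\|f\|=0$. Hence interpolation
at the nodes is uniquely solvable in $\Pi_{n-1}^d$. By exactness, $K\ell f$ is
the interpolant of $\ell f$, so the operators commute. The left side of the
identity equals $\la\ell\ell'f,g\ra-\la K\ell'K\ell f,g\ra$, which is therefore
symmetric in $\ell$ and $\ell'$.
\end{proof}

\section{Gaussian cubature for rational weight functions}

\subsection{Admissible denominators}
Let $q_1,\dots,q_d$ be outer functions in the unit disc such that
\begin{equation}\label{eq:q}
   q_r(0)=1,\qquad q_{d+1-r}(u)=\ol{q_r(\bar u)},\qquad\text{and put}\qquad
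   Q(z):=\prod_Jq_{|J|}(z^J).
\end{equation}
Complementary sets give conjugate factors, so $Q$ is nonnegative and symmetric.

\begin{defn}
We call $Q$ admissible if each $q_r$ is a polynomial without zeros in the closed
unit disc and the degrees $m_r=\deg q_r$ satisfy
\[
   L:=\sum_{r=2}^{d-1}\binom{d-3}{r-2}m_r\le2 .
\]
Its index is $I:=\frac12\sum_{r=1}^d\binom{d-1}{r-1}m_r
=\sum_{r=1}^{d-1}\binom{d-2}{r-1}m_r$, and $I_0:=I-m_1$.
\end{defn}

The two sums for $I$ agree because $m_r=m_{d+1-r}$. Written out, an admissible
$Q$ is $\prod_{j=1}^{d+1}|q_1(z_j)|^2$ times one of the following factors:
\[
\begin{array}{lll}
 d=2: & 1, & I_0=0;\\[2pt]
 d=3: & \prod_{i<j}q_2(z_iz_j),\quad q_2\text{ real},\ \deg q_2\le2, & I_0\le2;\\[2pt]
 d\ge4: & \prod_{i<j}|1-az_iz_j|^2,\quad |a|<1, & I_0\le d-1;\\[2pt]
 d=5: & \text{alternatively }\prod_{i<j<k}(1-az_iz_jz_k),\quad -1<a<1, & I_0\le3.
\end{array}
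\]
In every case $I_0\le d$. The condition $L\le2$ is used through the next
inequality.

\begin{lem}\label{lem:ineq}
If $Q$ is admissible, $N\ge I$ and $\beta\in\ZZ_H^{d+1}$, then
\[
  N|\beta|^2-\frac12\sum_Jm_{|J|}|\beta(J)|\big(|\beta(J)|-1\big)
  \ \ge\ n\|\beta\|_1+\sum_{i<j}|\beta_i-\beta_j| .
\]
\end{lem}

\begin{proof}
Every $\beta\in\RR_H^{d+1}$ satisfies
\begin{equation}\label{eq:square}
   \sum_{|J|=r}\beta(J)^2=\binom{d-1}{r-1}|\beta|^2 .
\end{equation}
For integer $\beta$ we have $|\beta|^2\ge\|\beta\|_1$. The left side is
therefore at least
\[
  (N-I_0)\|\beta\|_1+\frac12\sum_{2\le|J|\le d-1}m_{|J|}|\beta(J)| .
\]
Assume $\beta_1\ge\dots\ge\beta_{d+1}$. For $s\le(d+1)/2$ put $s'=d+2-s$ and
$D_s=\beta_s-\beta_{s'}$. Count each $J$ in the last sum with multiplicity
$m_{|J|}$. Then $2I_0$ sets contain $s$ but not $s'$, and $2L$ of these also
separate any other given pair. So at least $2I_0-4(s-1)$ of them separate none
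of the pairs $\{p,p'\}$ with $p<s$. Match each such $J$ with the set $J'$
obtained by replacing $s$ by $s'$. We have $|\beta(J)|+|\beta(J')|\ge D_s$, and
no set is used twice. Since $I_0\le d$ and $\|\beta\|_1\ge\sum_sD_s$, we obtain
the lower bound
\[
  (n+d-I_0)\|\beta\|_1+\sum_s(I_0+2-2s)D_s\ \ge\ n\|\beta\|_1+\sum_s(d+2-2s)D_s .
\]
The last sum equals $\sum_{i<j}|\beta_i-\beta_j|$.
\end{proof}

\subsection{Nodes and cubature formula}
Let $\vb_J$ be the orthogonal projection of the indicator vector of $J$ onto
$\RR_H^{d+1}$. With the branch $\arg q_r(0)=0$, define
\[
   \psi(\tb):=N\tb-\frac1{2\pi}\sum_J\arg q_{|J|}(z^J)\,\vb_J .
\]

\begin{lem}\label{lem:psi}
If $Q$ is admissible and $N\ge I$, then $D\psi$ is positive definite and $\psi$
is a diffeomorphism of $\RR_H^{d+1}$ that maps $\triangle_H$ onto
$N\triangle_H$.
\end{lem}

\begin{proof}
The derivative is symmetric, with quadratic form
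\[
  \beta\mapsto N|\beta|^2-\sum_J\operatorname{Re}
  \frac{z^Jq_{|J|}'(z^J)}{q_{|J|}(z^J)}\,\beta(J)^2 .
\]
As $\operatorname{Re}\frac{-au}{1-au}<\frac12$ for $|a|<1=|u|$, it is positive
definite by \eqref{eq:square}, and uniformly so by periodicity. Hence $\psi$ is
a strongly monotone diffeomorphism. It commutes with permutations, and
$\psi(\tb+\beta)=\psi(\tb)+N\beta$ for $\beta\in\ZZ_H^{d+1}$. So it conjugates
the reflection in the hyperplane $t_i-t_j=k$, $k\in\ZZ$, to the reflection in
$t_i-t_j=Nk$. By monotonicity it maps each side of the first hyperplane onto the
corresponding side of the second.
\end{proof}

Let $\Lambda$ be the lattice of all $\lambda\in\RR_H^{d+1}$ with integer
differences $\lambda_i-\lambda_j$. It is dual to $\ZZ_H^{d+1}$. The set
$\Lambda_N^\circ$ of its points in the interior of $N\triangle_H$ has
$\binom{N-1}{d}=\dim\Pi_{n-1}^d$ elements.

\begin{thm}\label{thm:exist}
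Let $Q$ be admissible. Then $w^{1/2}/Q$ is Gaussian at every
$n\ge\max(1,I-d)$. The formula is
\begin{equation}\label{eq:rule}
  \int_\TT f\,\frac{|V|^2}{Q}=d!\sum_{\lambda\in\Lambda_N^\circ}
  \Big(\frac{f\,|V|^2}{Q\,\det D\psi}\Big)\big(\psi^{-1}(\lambda)\big),
  \qquad f\in\Pi_{2n-1}^d .
\end{equation}
Its nodes are interior to $\Delta^*$ and its weights are positive. If
$I\le d+2$, then $w^{1/2}/Q$ is Gaussian at every $n\ge1$.
\end{thm}

\begin{proof}
Let $F=f|V|^2/Q$. The function $(F/\det D\psi)\circ\psi^{-1}$ is smooth,
symmetric and periodic under $N\ZZ_H^{d+1}$, and it vanishes on the boundary of
$N\triangle_H$. Its average over the $(d+1)N^d$ points of
$\Lambda/N\ZZ_H^{d+1}$ is the sum of its Fourier coefficients at the frequencies
$\beta\in\ZZ_H^{d+1}$. After a change of variables, this says that the right
side of \eqref{eq:rule} equals
\[
   \sum_{\beta\in\ZZ_H^{d+1}}\int_\TT F\,e^{2\pi i\beta\cdot\psi}
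   =\sum_{\beta\in\ZZ_H^{d+1}}\int_\TT f\,|V|^2z^{N\beta}
     \prod_Jq_{|J|}(z^J)^{-1-\beta(J)} .
\]
Here we used $\prod_J|q_{|J|}(z^J)|^{\beta(J)}=1$, which follows by pairing
complementary sets.

The term $\beta=0$ is the left side of \eqref{eq:rule}. For $\beta\ne0$, expand
the integrand in its Fourier series and consider $\beta$-degrees. A factor with
$\beta(J)\ge0$ contributes only nonnegative degrees. A factor with $\beta(J)<0$
is a polynomial in $z^J$ and contributes at least
$-m_{|J|}|\beta(J)|(|\beta(J)|-1)$. The function $f$ contributes at least
$-(2n-1)\|\beta\|_1/2$, and $|V|^2=\prod_{i\ne j}(1-z_i/z_j)$ at least
$-\sum_{i<j}|\beta_i-\beta_j|$. By Lemma \ref{lem:ineq}, every monomial of the
integrand has $\beta$-degree at least $\|\beta\|_1/2>0$. The integral therefore
vanishes.
\end{proof}

For $Q=1$ we have $\psi(\tb)=N\tb$, and \eqref{eq:rule} is the formula of Li and
Xu. For $Q=\prod_j|q_1(z_j)|^2$, the nodes come from those $z\in\TT$ whose
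coordinates are distinct and lie in one level set of the Blaschke product
$u^N\ol{q_1(1/\bar u)}/q_1(u)$. Taking $\deg q_1\le d+2$ gives a family with
$2d+4$ real parameters that is Gaussian at every $n$.

\section{Weight functions in the Szeg\H{o} class}

We say that $W$ is in the Szeg\H{o} class if $\log W\in L^1(\TT)$. We let
$n\to\infty$ in Lemma \ref{lem:comm}, which leads to one problem in three of the
variables $z_j$ and one in four.

\subsection{Reduction to three and four variables}
Let $k=3$ or $4$, and set $A=\{1,\dots,k-2\}$, $B=\{k-1,k\}$ and $S=z^B$. Let
$\CR$ be the algebra of trigonometric polynomials on $\TT_k$ that are symmetric
in the variables of $A$ and in those of $B$, and whose exponents satisfy
$\max_A\kappa\le\min_B\kappa$. Strict inequality describes the ideal $S\CR$.

For an integrable weight $\omega$ on $\TT_k$, let $\CH=\CH(\omega)$ be the
closure of $\CR$ in $L^2(\omega)$. Let $[f,g]$ be the inner product of the
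projections of $f$ and $g$ onto $\CD:=\CH\ominus S\CH$. We say that $\omega$ has
\emph{property $G_k$} if
\begin{equation}\label{eq:G}
   [S\ell f,S\ol{\ell'}g]=[S\ell'f,S\ol\ell g],\qquad f,g\in\CH,\quad
   \ell,\ell'\in\operatorname{span}\{1,e_1,\dots,e_{k-1}\}.
\end{equation}
This makes sense because $S\ell\in\CR$.

\begin{lem}\label{lem:limit}
Let $W$ be Gaussian at infinitely many $n$, and let $k\le d+1$. For almost every
$\tau=(z_{k+1},\dots,z_{d+1})$, and $\zeta$ with
$\zeta^kz_{k+1}\cdots z_{d+1}=1$, the weight
$\omega_\tau(z)=(\Omega|V|^2)(\zeta z_1,\dots,\zeta z_k,\tau)$ on $\TT_k$ has
property $G_k$.
\end{lem}

\begin{proof}
Define $\CR$, $\CH$ and $[\cdot,\cdot]$ in the same way on all of $\TT$, with
the weight $\Omega|V|^2$. Here we require symmetry in $\tau$ as well, and put no
condition on the exponents of $\tau$. Let $\Gamma$ be the group of permutations
that preserve $A$ and $B$, and let $c$ be its index. For a $\Gamma$-invariant
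$f\in L^2$, put
\[
   T_nf=\sum_\sigma\sigma(\chi_nf),\qquad
   \chi_n=(z^A)^n(z_{k+1}\cdots z_{d+1})^{\lfloor n/2\rfloor},
\]
where $\sigma$ runs over the cosets of $\Gamma$. These operators are uniformly
bounded, and they have three properties.
\begin{enumerate}
\item[(a)] $\la T_nf,T_ng\ra\to c\la f,g\ra$, since the cross terms tend to zero
by the Riemann--Lebesgue lemma.
\item[(b)] If $f\in\CR$, then $T_n(Sf)\in\Pi_{n-1}^d$ for large $n$, since
$\chi_nz^\kappa$ then has width $n+\max_A\kappa-\min_B\kappa$.
\item[(c)] If $g\perp S\CR$, then $T_ng\perp\Pi_{n-1}^d$, since
$\ol{\chi_n}\,\Pi_{n-1}^d\subset S\CR$.
\end{enumerate}
If $f_0$ is the projection of $f\in\CR$ onto $\CD$, then (b) and (c) give
$\|(1-K)T_nf-T_nf_0\|\to0$. Hence $\la(1-K)T_nf,T_ng\ra\to c[f,g]$ by (a). Now
apply Lemma \ref{lem:comm} to $T_n(Sf)$ and $T_n(Sg)$. Since $T_n$ commutes with
multiplication by symmetric functions, the limit is the identity \eqref{eq:G} on
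$\TT$, for all $\ell,\ell'\in\Pi_1^d$.

The spaces $\CH$ and $S\CH$ are invariant under multiplication by bounded
symmetric functions of $\tau$. They are therefore the direct integrals of their
fibers $\CH(\omega_\tau)$ and $S\CH(\omega_\tau)$. Multiplying $f$ by such
functions, we get the identity on almost every fiber, for $f,g,\ell,\ell'$ in
countable spanning sets and hence in general. Finally, the restrictions of the
polynomials $\prod_j(\lambda-z_j)\in\Pi_1^d$, $\lambda\in\CC$, to a fiber span
the space of $\ell$ in \eqref{eq:G}.
\end{proof}

\subsection{The case of three variables}
We use $(z_2,z_3)$ as coordinates on $\TT_3$.

\begin{lem}\label{lem:three}
Let $\omega$ be a symmetric weight with property $G_3$ and $\log\omega\in L^1$.
Then the Fourier coefficient of $\log(\omega/|z_2-z_3|^2)$ at $z_2^iz_3^j$
vanishes whenever $ij<0$.
\end{lem}

\begin{proof}
Here $\CR=\CC[T,S]$ with $T=z_2+z_3$. For almost every $z=(z_2,z_3)$ we can
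write $\omega(uz)=|O_z(u)|^2$ on $|u|=1$, with $O_z\in H^2$ outer. A sequence
that converges in $\CH$ has a subsequence that converges on almost every such
circle. So for $f\in\CH$ we have $f(uz)O_z(u)\in H^2$, and the $i$th Taylor
coefficient of $u\mapsto f(uz)$ is a homogeneous polynomial of degree $i$ in
$z$, being a limit of such polynomials. Let $\CH_i$ be the closed subspace on
which the first $i$ coefficients vanish. Both $T$ and $S$ map $\CH_i$ into
$\CH_{i+1}$, and $\bigcap_i\CH_i=0$. Since $1\notin\CH_1$, the orthogonal
complement of $T\CH+S\CH$ is spanned by one unit vector $g$.

Let $U$ be the compression of $T$ to $\CD$. We have $Se_1\equiv1$ and
$Se_2\equiv T$ modulo $S\CR$. Thus \eqref{eq:G} with $\ell=e_1$, $\ell'=e_2$
says that $U$ is an isometry. The relation $\ol TS=T$ gives $S^*T=T^*$ on $\CH$.
Also $T^*$ preserves $\CD=\ker S^*$, where it equals $U^*$. Consequently
\begin{equation}\label{eq:wold}
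   Tf=Uf+SU^*f,\qquad f\in\CD,
\end{equation}
and $\ker U^*=\CC g$. On the unitary part of $U$, \eqref{eq:wold} gives
$f=TU^*f-SU^{*2}f$. By induction this part lies in every $\CH_i$, so it is zero.
Likewise $\bigcap_jS^j\CH=0$. By the Wold decomposition, $\{S^jU^ig\}$ is an
orthonormal basis of $\CH$.

By \eqref{eq:wold} and induction, $U^ig=h_ig$ with
$h_i=(z_2^{i+1}-z_3^{i+1})/(z_2-z_3)$. The polynomials $S^jh_i$ are thus
orthonormal for $|g|^2\omega$, as they are for $\frac12|z_2-z_3|^2$. These two
weights are symmetric and have the same symmetric moments, so
\[
   |g|^2\omega=\tfrac12|z_2-z_3|^2 .
\]
Moreover $g\CR$ is dense in $\CH$. Approximating $1$ by elements of $g\CR$, we
see that $u\mapsto g(uz)$ is outer for almost every $z$. The $i$th Taylor
coefficient of $\log g(uz)$ is again a homogeneous polynomial of degree $i$.
Hence the Fourier series of $\log|g|\in L^1$ contains only monomials with
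nonnegative exponents and their conjugates.
\end{proof}

\subsection{The case of four variables}
We need two standard facts on the monic orthogonal polynomials $\Phi_j$ of a
weight on the unit circle \cite[Sections 1.5 and 1.7]{Si}. The reversed
polynomial $\Phi_j^*$ has no zeros in the closed disc. The norms $\|\Phi_j\|$
are nonincreasing, and if they are constant for $j\ge m$, then the weight is a
constant multiple of $|\Phi_m^*|^{-2}$.

\begin{lem}\label{lem:four}
Let $\log\varrho$ be integrable on the circle, and let $P$ be outer with real
Taylor coefficients and $P(0)=1$. Suppose that
\[
   \omega=\prod_{j=1}^4\varrho(z_j)\prod_{1\le i<j\le4}
   \frac{|z_i-z_j|^2}{P(z_iz_j)}
\]
is integrable on $\TT_4$ and has property $G_4$. Then $P$ is a polynomial of
degree at most $2$ without zeros in the closed disc.
\end{lem}

\begin{proof}
Put $a=z_1z_3$, $b=z_1z_4$, $X=a+1/a$ and $Y=b+1/b$, so that
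$X-Y=(z_1-z_2)(z_3-z_4)$. Then $\omega=|O|^2\omega_0$, where
\[
 \omega_0=\frac{(X-Y)^2}{|P(a)P(b)|^2},\qquad
 O=\frac{O_1(1/z_1)O_1(1/z_2)O_2(z_3)O_2(z_4)}{P(S)}\prod_{i\le2<j}(1-z_j/z_i)
\]
with $O_1,O_2$ outer. The weight $\omega_0$ is invariant under the circle action
$z\mapsto(z_1/u,z_2/u,uz_3,uz_4)$. By Jensen's inequality the averages of
$|O|^2$ over these circles are bounded below. Hence $\omega_0$ is integrable,
and so is $|P|^{-2}$.

We claim that $\omega_0$ has property $G_4$. Every outer function of one
variable is a quotient of bounded outer functions. For a bounded outer $o$ there
are $o_j\in H^\infty$ with $|oo_j|\le1$ and $oo_j\to1$ almost everywhere. Apply
this to each factor of $O$, keeping the symmetry, to write $O=O_+/O_-$. By
dominated convergence, multiplication by $O_-$ and by $O_+$ maps
$\CH(|O_-|^2\omega)=\CH(|O_+|^2\omega_0)$ isometrically onto $\CH(\omega)$ and
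$\CH(\omega_0)$, respectively. These maps commute with $\CR$, which proves the
claim. From now on we work with $\omega_0$.

We have $\CR=\CC[\xi,\eta,S]$ with $\xi=1/z_1+1/z_2$ and $\eta=z_3+z_4$. The
circle action gives $\xi,\eta,S$ the degrees $1,1,2$, and different degrees are
orthogonal for $[\cdot,\cdot]$. Modulo $S\CR$,
\[
   Se_1\equiv\xi,\qquad Se_2\equiv1+\xi\eta,\qquad Se_3\equiv\eta .
\]
The pair $(e_1,e_3)$ in \eqref{eq:G} gives $[\xi f,\xi g]=[\eta f,\eta g]$. For
homogeneous $f,g$ with $\deg f=\deg g+1$, the pairs $(e_2,e_3)$ and $(e_2,e_1)$
give
\[
  [f,\xi g]=[\eta f,\eta\xi g],\qquad
  [f,\eta g]=[\xi f,\xi\eta g]=[\eta f,\eta^2g].
\]
So multiplication by $\xi$ or $\eta$ preserves $[\cdot,\cdot]$ on forms of
positive degree in $\xi,\eta$. In particular, for
$f_j^\pm=(\xi\pm\eta)(\xi\eta)^j$, the numbers $[f_j^\pm,f_j^\pm]$ do not depend
on $j\ge0$.

We now compute them, using
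\[
  \xi\eta=S(X+Y),\qquad \xi^2+\eta^2=S(XY+4),\qquad
  |\xi\pm\eta|^2=(2\pm X)(2\pm Y).
\]
The map $z\mapsto(1/z_3,1/z_4,1/z_1,1/z_2)$ exchanges $\xi$ and $\eta$ and
preserves $S$ and $\omega_0$. In minimizing $\|f_j^\pm+Sr\|$ over $r\in\CR$, we
may therefore assume that $Sr$ has the degree and the parity of $f_j^\pm$. Then
\[
   f_j^\pm+Sr=(\xi\pm\eta)S^j\big((X+Y)^j+p(X,Y)\big),
\]
where $p$ is any symmetric polynomial of degree less than $j$ in each variable.
The product of the last factor with $X-Y$ is $X^{j+1}-Y^{j+1}$ plus an arbitrary
antisymmetric polynomial of degree at most $j$ in each variable. Let $p_j^\pm$
be the monic orthogonal polynomials in $X$ for the weight
$(2\pm X)|P(a)|^{-2}$ on $|a|=1$, with squared norms $h_j^\pm$. The minimum is
attained when that product is $p_{j+1}^\pm(X)-p_{j+1}^\pm(Y)$, so
$[f_j^\pm,f_j^\pm]=2h_{j+1}^\pm h_0^\pm$. Thus $h_j^\pm$ is constant for
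$j\ge1$.

Let $\Phi_j$ belong to the even weight $|P|^{-2}$. The polynomial
$a\Phi_{2j}\pm\Phi_{2j}^*$ is monic, equals $\pm$ its own reversal, and is
orthogonal to $a,\dots,a^{2j}$. It therefore equals $(a\pm1)a^jp_j^\pm(X)$. By
the parallelogram law, $h_j^++h_j^-=4\|\Phi_{2j}\|^2$. Hence $\|\Phi_j\|$ is
constant for $j\ge2$, and $P=\Phi_2^*$.
\end{proof}

\subsection{Structure of the weight function}

\begin{thm}\label{thm:szego}
Let $W$ be in the Szeg\H{o} class and Gaussian at infinitely many $n$. Then
$W=c\,w^{1/2}/Q$ with $Q$ as in \eqref{eq:q}. Moreover, $q_2,\dots,q_{d-1}$ are
polynomials without zeros in the closed disc, and $L\le2$.
\end{thm}

\begin{proof}
Apply Lemmas \ref{lem:limit} and \ref{lem:three}. On a fiber with $k=3$, the
function $|V|^2/|z_2-z_3|^2$ is the product of
$|1-z_2^2z_3|^2|1-z_2z_3^2|^2$ and functions of a single $z_j$. Its logarithm
has no term $z_2^iz_3^j$ with $ij<0$. Hence the Fourier coefficient of
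$\log\Omega$ at $z^\kappa$ vanishes when $\kappa_1$ lies strictly between
$\kappa_2$ and $\kappa_3$. By symmetry it vanishes whenever $\kappa$ takes three
distinct values.

The only monomials left are powers of the $z^J$. So $\log\Omega-\int\log\Omega$
is the sum, over the complementary pairs $\{J,J^c\}$, of its conditional
expectations given $z^J$. Write such an expectation as
$-2\log|q_{|J|}(z^J)|$ with $q_{|J|}$ outer and $q_{|J|}(0)=1$. This gives
\eqref{eq:q} and $\Omega=c/Q$.

Now let $d\ge3$, $k=4$ and $\tau=(z_5,\dots,z_{d+1})$. Group the sets $J$ by
their intersection with $\{1,2,3,4\}$. Then $\omega_\tau$ takes the form in Lemma
\ref{lem:four}, with $P(u)=P_\tau(\zeta^2u)$ and
\[
   P_\tau(u)=\prod_{J\subseteq\{5,\dots,d+1\}}q_{2+|J|}(uz^J),
\]
the empty set included. The coefficients of $P$ are real because
$P(z_3z_4)=\ol{P(z_1z_2)}$. So, for almost every $\tau$, $P_\tau$ is a polynomial
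of degree at most $2$ without zeros in the closed disc.

The Taylor coefficients of $P_\tau$ are polynomials in $\tau$. Those of order
greater than $2$ therefore vanish for all $\tau\in\CC^{d-3}$. Taking $\tau=0$
shows that $q_2$ is a polynomial. Suppose that $q_2,\dots,q_{1+s}$ are
polynomials, and take $\tau=(\tau_1,\dots,\tau_s,0,\dots,0)$. Then
$q_{2+s}(u\tau_1\cdots\tau_s)$ is rational in $u$, and each of its poles is a
zero of a factor that omits one of $\tau_1,\dots,\tau_s$. This cannot happen for
generic $\tau_1,\dots,\tau_s$, so $q_{2+s}$ has no poles. Thus
$q_2,\dots,q_{d-1}$ are polynomials. For $\tau$ on the torus we have
$\deg P_\tau=L$, and the remaining assertions follow.
\end{proof}

\begin{cor}\label{cor:gamma}
Let $W=w^\gamma\rho$ be integrable, with $\log\rho$ bounded. If $W$ is Gaussian
at infinitely many $n$, then $\gamma=1/2$.
\end{cor}

\begin{proof}
The exponent of a nonzero power of $z_1/z_2$ takes three distinct values. So the
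conditional expectation of $\log\Omega$ given $z_1/z_2$ is constant. It also
equals $(2\gamma-1)\log|1-z_1/z_2|$ plus a bounded function.
\end{proof}

\section{Characterization of the weight functions}

It remains to show that $E:=q_1=\sum_kE_ku^k$ is a polynomial. In the first two
subsections we assume that $W=w^{1/2}/Q$ is as in Theorem \ref{thm:szego} and is
Gaussian at all large $n$. We also assume that, for some $\mu>0$, the Taylor
coefficients $c_k$ of both $E$ and $1/E$ satisfy
\begin{equation}\label{eq:wiener}
   \sum_k(1+k)^\mu|c_k|<\infty .
\end{equation}
The number $I_0$ depends only on $q_2,\dots,q_{d-1}$. We put
\[
   M:=N-I_0,\qquad \theta_M:=\Big(\sum_{k>M}|E_k|^2\Big)^{1/2}.
\]

\subsection{Leading coefficients}
Multiplying by $V$, we work with antisymmetric functions and the inner product
$\la F,G\ra=\int_\TT F\ol G/Q$. Its norm is equivalent to that of $L^2(\TT)$.
Let $\CA_N=V\Pi_n^d$, so that $K$ becomes the projection onto $\CA_{N-1}$.

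Let $\CU_N$ be the space of antisymmetric polynomials in $z_2,\dots,z_d$ with
all exponents in $[1,N-1]$, and let $\varpi=z_2\cdots z_d$. The terms of
$F\in\CA_N$ with $\kappa_1-\kappa_{d+1}=N$ add up to $z_1^Nh$ with $h\in\CU_N$.
We write $h=\lead F$. This map is onto and has kernel $\CA_{N-1}$, so
\[
   H(\lead F,\lead G):=\la(1-K)F,G\ra
\]
defines a form on $\CU_N$. If $F\in\CA_{N-1}$ has leading coefficient $h$ at the
level $N-1$, then $\lead(e_1F)=h$ and $\lead(e_dF)=\varpi h$. Lemma
\ref{lem:comm} with $\ell=e_1$, $\ell'=e_d$ therefore gives
\begin{equation}\label{eq:inv}
   H(h,g)=H(\varpi h,\varpi g),\qquad h,g\in\CU_{N-1}.
\end{equation}

Let $C$ be the product of the factors $q_{|J|}(z^J)$ with $d+1\in J$ and
$1\notin J$. Then $Q=|C|^2Q_0$, where $Q_0$ depends only on $z_2,\dots,z_d$.
Also $C=E(z_{d+1})\ol{E(z_1)}C_0$ with a fixed trigonometric polynomial $C_0$.
With $\Alt f=\frac1{(d-1)!}\sum_{\sigma\in S_{d+1}}
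\operatorname{sgn}(\sigma)\,\sigma f$, define
\[
   \Psi_h:=\Alt(z_1^NhC),\qquad \nu(h,g):=\int h\bar g/Q_0 .
\]
Every nonconstant monomial of $1/C$ has $\kappa_{d+1}>\kappa_1$. Hence
\begin{equation}\label{eq:dual}
  \la F,\Psi_h\ra=d(d+1)\int_\TT\frac{z_1^{-N}F\,\bar h}{CQ_0}
  =d(d+1)\,\nu(\lead F,h),\qquad F\in\CA_N,\ h\in\CU_N .
\end{equation}
In particular $K\Psi_h=0$. Let $P_h$ be obtained from $\Psi_h$ by replacing $E$
with its Taylor polynomial of degree $M$, and put $R_h:=(1-K)(\Psi_h-P_h)$. Then
$\|R_h\|=O(\theta_M\|h\|_\infty)$.

In the rest of this section $\tau=(z_3,\dots,z_d)$ and
$\varpi_\tau=z_3\cdots z_d$; these variables are absent if $d=2$. Put
\[
  B_\tau(u)=\prod_{\emptyset\ne J\subseteq\{3,\dots,d\}}q_{1+|J|}(uz^J),\qquad
  E_\tau=EB_\tau,\qquad s_\tau=E_\tau/\ol{E_\tau}=\sum_ks_{\tau,k}u^k .
\]
The polynomial $B_\tau$ has degree $I_0$. We have
$C=E_\tau(z_{d+1})\ol{E_\tau(z_1)}$ and
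$Q=Q_1(\tau)|E_\tau(z_1)E_\tau(z_2)E_\tau(z_{d+1})|^2$, where $Q_1$ is positive,
continuous and symmetric. Denoting the coefficient of $u^m$ by $[u^m]$, define
\begin{equation}\label{eq:F}
\begin{gathered}
  \CF(h,g):=\sum_{m\ge1}\int s_{\tau,N+m}\,a_mb_m\,
  \frac{\varpi_\tau^{-m}}{Q_1(\tau)}\,d\tau,\\
  a_m=[u^m]\frac{h(u,\tau)}{E_\tau(u)},\qquad
  b_m=[u^m]\frac{u^N\,\ol{g(u,\tau)}}{E_\tau(u)} .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:key}
Let $\CG(h,g):=\la R_h,R_g\ra-(d^3-d)\big(\CF(h,g)+\ol{\CF(g,h)}\big)$. For
large $N$,
\[
   \CG(h,g)=\CG(\varpi h,\varpi g),\qquad h,g\in\CU_{N-2}.
\]
\end{lem}

\begin{proof}
Let $h,g\in\CU_{N-1}$. Truncating $E$ amounts to taking $m_1=M$ and $I=N$. By
counting sets $J$, we see that the monomials of the truncated $C$ satisfy
\[
  0\le\kappa_{d+1}-\kappa_i\le N,\qquad 0\le\kappa_i-\kappa_1\le N,\qquad
  \kappa_i-\kappa_j\le L\qquad(2\le i,j\le d).
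\]
The extreme values $0$ and $2N$ of $\kappa_{d+1}-\kappa_1$ occur only for the
monomials $1$ and $(z_{d+1}/z_1)^N$. Multiply by $z_1^Nh$, where $h$ has
exponents in $[1,N-2]$. Since $L\le2$, all other monomials give terms of width
less than $N$. Hence $P_h\in\CA_N$ and $\lead P_h=(1-\delta)h$, with a constant
$\delta$ independent of $h$. From $R_h=\Psi_h-(1-K)P_h$ and \eqref{eq:dual} we
get
\[
  \la R_h,R_g\ra-\la\Psi_h,\Psi_g\ra
  =|1-\delta|^2H(h,g)-2d(d+1)\operatorname{Re}(1-\delta)\,\nu(h,g).
\]
By \eqref{eq:inv}, the right side is unchanged when $h$ and $g$ are both
multiplied by $\varpi$.

It remains to evaluate $\la\Psi_h,\Psi_g\ra$. Let $\alpha=(1,0,\dots,0,-1)$.
Then $\la\Psi_h,\Psi_g\ra/(d(d+1))$ is a sum with one term for each permuted
vector $\alpha'=\sigma\alpha$, namely
\[
  \operatorname{sgn}(\sigma)\int_\TT z_1^Nh\;\ol{\sigma(z_1^Ng)}\,
  \prod_Jq_{|J|}(z^J)^{\epsilon_J},\qquad
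  \epsilon_J=\mathbf 1_{\alpha(J)=-1}+\mathbf 1_{\alpha'(J)=1}-1 .
\]
The terms with $\alpha'=\pm\alpha$ depend only on $h\bar g$, so they are also
unchanged.

Next let $\alpha\cdot\alpha'=1$ or $0$, and consider degrees for
$\beta=\alpha-\alpha'$. The monomials of $z_1^Nh\,\ol{\sigma(z_1^Ng)}$ have
degree at least $2$ in the first case and at least $6$ in the second. If
$\beta(J)=-1$, then $\epsilon_J=0$. Sets with $\beta(J)=-2$ occur only in the
second case. They have $\epsilon_J=1$, and together they lower the degree by at
most $2L\le4$. So these terms vanish.

The remaining $2(d-1)$ terms have $\alpha\cdot\alpha'=-1$ and come from cycles
of length three. By antisymmetry, $d-1$ of them are equal to
\[
  \int_\TT z_{d+1}^{-N}s_\tau(z_{d+1})\,\frac{h(z_2,\tau)}{E_\tau(z_2)}\,
  \frac{z_1^N\ol{g(z_1,\tau)}}{E_\tau(z_1)}\,\frac1{Q_1(\tau)} .
\]
Substituting $z_{d+1}=1/(z_1z_2\varpi_\tau)$ shows that this is $\CF(h,g)$. Each
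of the inverse cycles gives $\ol{\CF(g,h)}$.
\end{proof}

\subsection{Two estimates for the Taylor coefficients}
Two choices of $h$ and $g$ in Lemma \ref{lem:key} yield opposite estimates for
$\theta_M$.

\begin{lem}\label{lem:upper}
If $E$ is not a polynomial, then $\theta_{M+k}=o(\theta_M)$ as $M\to\infty$, for
some fixed $k\ge1$.
\end{lem}

\begin{proof}
Let $s=E/\ol E=\sum_js_ju^j$, and put $\Sigma_M=\sup_{j>M}j^\mu|s_j|$ and
$\varepsilon_M=M^{-\mu}\Sigma_M$. The coefficients of $\ol E$ and $1/\ol E$ are
summable and have nonpositive indices. So $\Sigma_M$ is comparable to
$\sup_{j>M}j^\mu|E_j|$, and $\theta_M^2=o(\varepsilon_M)$. Furthermore,
\begin{equation}\label{eq:conv}
   s_{\tau,j}=\sum_{i\le I_0}s_{j-i}\gamma_i(\tau),\qquad
   \sum_i\|\gamma_i\|_\infty<\infty,
\end{equation}
where $\gamma_i=[u^i](B_\tau/\ol{B_\tau})$. Thus $s_{\tau,j}=O(\varepsilon_M)$
uniformly for $j>N$.

It suffices to prove that $\Sigma_{M+k}=o(\Sigma_M)$. Indeed, the supremum of
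$j^\mu|E_j|$ over $j>M$ is then attained at some $j\le M+k$, and $\Sigma_M$
decreases faster than geometrically. Hence $\theta_M$ is comparable to
$\varepsilon_M$.

Fix integers $D\ge1$ and $l\ge D+2$. Fix antisymmetric polynomials
$\phi_1,\phi_2$ in $\tau$, divisible by a high power of $\varpi_\tau$; if $d=2$,
take $\phi_1=\phi_2=1$. Given $0<\eta<1$, choose a Taylor polynomial $\tilde E$
of $E$ such that the coefficients of $\tilde E/E-1$ have $\ell^1$ norm less than
$\eta$. Let $h$ and $g$ be the antisymmetrizations in $(z_2,\tau)$, each a sum
of $d-1$ terms, of
\[
   z_2^l\,\tilde E(z_2)B_\tau(z_2)\phi_1(\tau)\qquad\text{and}\qquad
   z_2^{N-l}\,\ol{\tilde E(z_2)B_\tau(z_2)}\,\phi_2(\tau).
\]
For large $N$, Lemma \ref{lem:key} gives $\CG(h,g)=\CG(\varpi^Dh,\varpi^Dg)$.
The terms involving $R$ are $O(\theta_M^2)=o(\varepsilon_M)$. Below, the
constant in $O(\eta\varepsilon_M)$ does not depend on $\eta$, and $N$ is large
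in terms of $\eta$.

Consider \eqref{eq:F} for the pair $(h,g)$. The $a_m$ do not depend on $N$, and
$\sum\|a_m\|_\infty$ is bounded independently of $\eta$. We have $a_m=0$ for
$m<l$ and $a_l=\phi_1$. The $b_m$ are bounded, and
$b_m=\ol{\phi_2}\,[u^{m-l}](\tilde E/E)$ for $m<N-O(1)$. Passing to
$(\varpi^Dh,\varpi^Dg)$ replaces $a_mb_m$ by $a_{m-D}b_{m+D}$. With
$\phi=\phi_1\ol{\phi_2}\varpi_\tau^{-l}/Q_1$, it follows that
\[
  \CF(h,g)=\int s_{\tau,N+l}\,\phi\,d\tau+O(\eta\varepsilon_M),\qquad
  \CF(\varpi^Dh,\varpi^Dg)=O(\eta\varepsilon_M).
\]
For the pair $(g,h)$, put $m=N+j$. Then $b_m=b'_j$ is independent of $N$, is
summable in $j$, and vanishes for $j<-O(1)$. For the other $j$ we have
$a_m=a_j'+o(1)$ uniformly, where $a'_j$ is bounded, is independent of $N$, and
comes from the displayed term of $g$. Altogether,
\begin{equation}\label{eq:first}
  \Big|\int s_{\tau,N+l}\,\phi\,d\tau\Big|\le
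  \Big|\sum_j\int s_{\tau,2N+j}\,(a'_jb'_j-a'_{j-D}b'_{j+D})\,
  \frac{\varpi_\tau^{-N-j}}{Q_1}\,d\tau\Big|+O(\eta\varepsilon_M).
\end{equation}

Suppose that $d\ge3$, and take $D=1$. Insert \eqref{eq:conv} in the sum on the
right. Because of the factor $\varpi_\tau^{-N}$, the Riemann--Lebesgue lemma and
dominated convergence show that the sum is $o(\varepsilon_M)$. Since $\eta$ is
arbitrary, $\int s_{\tau,N+l}\phi\,d\tau=o(\varepsilon_M)$ for each $l\ge3$. The
functions $\phi$ that occur are dense in the symmetric part of $L^1$, so this
holds for every symmetric $\phi\in L^1$. Now $s_\tau\ol{B_\tau}=sB_\tau$ and
$\int B_\tau\,d\tau=1$. Therefore
\[
   s_{N+3}=\sum_{i=0}^{I_0}\int s_{\tau,N+3+i}\,\ol{[u^i]B_\tau}\,d\tau
   =o(\varepsilon_M),
\]
which gives $\Sigma_{M+I_0+2}=o(\Sigma_M)$.

Suppose that $d=2$. Then $M=N$ and $a_j'=b_j'=[u^{j+l}](\ol{\tilde E}/E)$. Up to
a shift, this sequence is within $\eta$ in $\ell^2$ of the coefficient sequence
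of $\ol E/E$, which has norm $1$. Hence we can fix $D$ and $\vartheta<1$,
depending only on $E$ and $\mu$, such that
\[
   \sum_j\big(|a'_jb'_j|+|a'_{j-D}b'_{j+D}|\big)\le2^\mu\vartheta+O(\eta).
\]
For the indices $j$ in \eqref{eq:first},
$|s_{2N+j}|\le(1+o(1))(2N)^{-\mu}\Sigma_{N+l-1}$. Since $\eta$ is arbitrary, we
obtain
\[
   (N+l)^\mu|s_{N+l}|\le\vartheta\,\Sigma_{N+l-1}+o(\Sigma_N).
\]
Taking the supremum over this and all larger $N$ gives
$(1-\vartheta)\Sigma_{N+l-1}=o(\Sigma_N)$.
\end{proof}

\begin{lem}\label{lem:lower}
There are constants $c$ and $k'$ such that
$\theta_M\le c\,\theta_{M+1}+c\,\theta_{2M-k'}^{1/2}$ for all large $M$.
\end{lem}

\begin{proof}
Take $g=h=\varpi\prod_{2\le i<j\le d}(z_i-z_j)$. The least exponent in $h$ is
$1$, and in $\varpi h$ it is $2$. For both polynomials, $b_m=0$ when
$m<N-O(1)$. Also $s_{\tau,j}=O(\theta_{j-I_0-1})$. So Lemma \ref{lem:key} gives
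\begin{equation}\label{eq:second}
   \|R_h\|^2=\|R_{\varpi h}\|^2+O(\theta_{2M-k'}).
\end{equation}
Let $\tilde E$ be the Taylor polynomial of $E$ of degree $\lfloor M/2\rfloor$.
For $f=h$ and $f=\varpi h$ we have, in norm,
\[
   \Psi_f-P_f=E_{M+1}X_f+\ol{E_{M+1}}\,Y_f+O(\theta_{M+1})+o(|E_{M+1}|),
\]
where
\[
   X_f=\Alt\big(z_1^Nz_{d+1}^{M+1}\ol{\tilde E(z_1)}fC_0\big),\qquad
   Y_f=\Alt\big(z_1^{N-M-1}\tilde E(z_{d+1})fC_0\big).
\]
The width of $Y_f$ is at most $M/2+O(1)$, so $(1-K)Y_f=0$.

Let $p$ be the least exponent in $f$. The monomials inside $X_f$ satisfy
$\kappa_{d+1}-\kappa_i\le N+1-p$ and $\kappa_1-\kappa_i\le N-p$ for
$2\le i\le d$. All other differences are at most $M/2+O(1)$. Hence
$(1-K)X_{\varpi h}=0$.

For $f=h$, the terms with $\kappa_{d+1}-\kappa_2=N$ add up to
$z_1^Nz_{d+1}^{M+1}\ol{\tilde E(z_1)}$ times a fixed nonzero trigonometric
polynomial, namely the part of $hC_0$ with the largest $\kappa_{d+1}-\kappa_2$.
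In these terms $\kappa_1-\kappa_2\ge N/2-O(1)$, whereas $\kappa_i-\kappa_2$ is
bounded for $3\le i\le d$. So they cannot cancel under $\Alt$. The part of $X_h$
of width $N$ thus has norm bounded below, and so has $(1-K)X_h$.

Now \eqref{eq:second} yields
$|E_{M+1}|=O(\theta_{M+1}+\theta_{2M-k'}^{1/2})$, and
$\theta_M\le|E_{M+1}|+\theta_{M+1}$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $W=w^\gamma\rho$ be integrable on $\Delta^*$, where $\rho$
is positive and H\"older continuous with exponent greater than $1/2$. The
following are equivalent.
\begin{enumerate}
\item[(i)] $W$ admits a Gaussian cubature formula of degree $2n-1$ for all
sufficiently large $n$.
\item[(ii)] $W=c\,w^{1/2}/Q$ with $c>0$ and $Q$ admissible.
\end{enumerate}
In this case the formulas are given by \eqref{eq:rule} for all
$n\ge\max(1,I-d)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:exist}, we only have to show that (i) implies (ii). Theorem
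\ref{thm:szego} and Corollary \ref{cor:gamma} give $\gamma=1/2$ and $\rho=c/Q$.
Up to a constant, $-2\log|E(z_1)|$ is an average of $\log\rho$ over the other
variables, so it is H\"older continuous with exponent $\mu_0>1/2$. Its Fourier
coefficients with indices in $[2^j,2^{j+1})$ have $\ell^2$ norm
$O(2^{-j\mu_0})$. By the Cauchy--Schwarz inequality, $\log E$ satisfies
\eqref{eq:wiener} for $0<\mu<\mu_0-1/2$. So do $E$ and $1/E$, because
\eqref{eq:wiener} defines a Banach algebra.

Suppose that $E$ is not a polynomial, so that every $\theta_M$ is positive. With
$k$ as in Lemma \ref{lem:upper}, apply Lemma \ref{lem:lower} $k$ times to get
$\theta_M=O(\theta_{M+k}+\theta_{2M-k'}^{1/2})$. The first term on the right is
$o(\theta_M)$. Hence $\theta_{2M-k'}\ge c'\theta_M^2$ for large $M$, with
$c'>0$. Along the sequence $M_{j+1}=2M_j-k'$ this gives
$c'\theta_{M_j}\ge(c'\theta_{M_0})^{2^j}$, so $\theta_{M_j}^{1/M_j}$ is bounded
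away from zero. But Lemma \ref{lem:upper} implies $\theta_M^{1/M}\to0$.

Thus $E$ is a polynomial. It has no zeros in the closed disc, because $1/E$ is
bounded there.
\end{proof}

\subsection{Gaussian cubature of every degree on the deltoid}
For $d=2$ the range of $n$ in Theorem \ref{thm:exist} is sharp.

\begin{thm}\label{thm:deltoid}
Let $d=2$ and let $W$ be as in Theorem \ref{thm:main}. Then $W$ is Gaussian at
every $n\ge1$ if and only if
\[
   W=\frac{c\,w^{1/2}}{|q(z_1)q(z_2)q(z_3)|^2},
\]
where $q$ is a polynomial of degree at most $4$ with $q(0)=1$ and no zeros in
the closed disc. If instead $\deg q=m\ge5$, then $W$ is Gaussian at all
$n\ge m-2$ but not at $n=m-3$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:exist} and \ref{thm:main}, only the failure at $n=m-3$
needs proof. Suppose that $W$ is Gaussian at this $n$. Let
$\CV_j=\Pi_j^2\ominus\Pi_{j-1}^2$. Let $A_i:\CV_j\to\CV_{j+1}$ be the
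compressions of multiplication by $e_i$, and let $B$ be the compression of $e_1$
to $\CV_{n+1}$.

Since $W$ is Gaussian at $n+2$, the compression of $e_1$ to $\Pi_{n+1}^2$ is
normal. Hence $B^*B-BB^*=A_1A_1^*-A_2A_2^*$ on $\CV_{n+1}$. Since $W$ is
Gaussian at $n$, we have $\|A_1f\|=\|A_2f\|$ on $\CV_{n-1}$. So $UA_1=A_2$ there
for some unitary $U$ on $\CV_n$. As $A_1A_2=A_2A_1$, the operators $A_1U$ and
$A_2$ agree on $A_1\CV_{n-1}$, which has codimension one in $\CV_n$. It follows
that $B^*B-BB^*$ has rank at most $2$.

We now compute $B$. Take $N=m$. Let $q^*(u)=u^m\ol{q(1/\bar u)}$, and let $a$ be
the leading coefficient of $q$, so that $0<|a|<1$. Write $(f_1,f_2,f_3)$ for
$\det(f_j(z_i))$. For $h=\sum h_ju^j\in\CU_m$ we have
$\Psi_h=(q^*,h,q)\in\CA_m$ and $\lead\Psi_h=(1-|a|^2)h$. By \eqref{eq:dual},
$h\mapsto\Psi_h/V$ identifies $(\CU_m,\nu)$ with $\CV_{n+1}$, up to a constant
factor in the norm. Moreover,
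\[
   e_1\Psi_h=(uq^*,h,q)+(q^*,uh,q)+(q^*,h,uq).
\]
The first term is $\Psi_h$ at the level $m+1$, so it is orthogonal to $\CA_m$.
In the second, $uh$ may be replaced by its $\nu$-projection onto $\CU_m$, since
$q$ and $q^*$ span the complement of $\CU_m$ among polynomials of degree at most
$m$.

To pair the third term with $\Psi_g$, divide the first row of the determinant by
$q^*(z_1)$ and the last by $q(z_3)$. With $b=q^*/q$, these rows become
$(1,\,h/q^*,\,u\bar b)$ at $z_1$ and $(b,\,h/q,\,u)$ at $z_3$. Only equal powers
of $z_1$ and $z_3$ survive the integration. The terms with $h$ in the middle row
give $\nu((c_0+c_1/u)h,g)$ for certain constants $c_0,c_1$. Those with $h$ in
the first row vanish, as $h/q^*$ has only negative powers. Those with $h$ in the
last row give $\pm a\,h_1\,\nu(q^*/u,g)=\pm a\,h_1\bar g_{m-1}$. Therefore
\[
   \nu(Bh,g)=\nu(\varphi h,g)+a'h_1\bar g_{m-1},\qquad
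   \varphi=u+c_0'+c_1'/u,\quad a'\ne0 .
\]

If $h_1=h_{m-1}=0$, then $Bh=\varphi h$ and $B^*h=\bar\varphi h$. For such $h$
and every $g\in\CU_m$ it follows that
\[
   \nu\big((B^*B-BB^*)h,g\big)=\ol{a'}\,h_{m-2}\,\bar g_1-a'h_2\,\bar g_{m-1}.
\]
For $m\ge5$ the monomials $u^2,u^{m-2},u,u^{m-1}$ are distinct. On their span,
this Hermitian form has a zero diagonal block of size $2$ and invertible
off-diagonal blocks. Its rank is therefore $4$, a contradiction.
\end{proof}

Two questions on $\Delta^*$ are left open. Smoothness was used only to prove
that $q_1$ is a polynomial, and we do not know whether the Szeg\H{o} condition
suffices for this. For $d\ge3$, we have not proved that the condition $I\le d+2$
is necessary for Gaussian formulas of every degree.

\end{document}
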